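\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Int}{\operatorname{Int}}
\newcommand{\R}{\mathbb{R}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem*{rem}{Remark}

\begin{document}

\title[Unique decomposition: a short proof]{A short proof of the unique
decomposition theorem for tight contact $3$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
F.~Ding and H.~Geiges proved that a tight contact $3$-manifold determines
its prime summands up to order and contactomorphism. We give a short proof
that does not rely on V.~Colin's gluing theorem for spheres, and we
recover that theorem as a by-product.
\end{abstract}

\maketitle

\section{Introduction}
Throughout, $3$-manifolds are smooth, compact, connected and oriented, and
they have no boundary unless one is indicated. We call a $3$-manifold
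{\bf non-trivial} if it differs from $S^3$, {\bf prime} if it is non-trivial
and not a connected sum of two non-trivial manifolds, and {\bf irreducible}
if each embedded $2$-sphere in it bounds a ball. By the theorems of
H.~Kneser~\cite{knes29} and J.~Milnor~\cite{miln62}, a non-trivial
$3$-manifold splits into finitely many prime summands, whose
diffeomorphism types do not depend on the splitting.

For tight contact manifolds, the existence of such a splitting follows
from the work of V.~Colin~\cite{coli97}; see also K.~Honda~\cite{hond02}.
Uniqueness is a further question, because two splittings need not come from
isotopic families of spheres. It was settled by F.~Ding and
H.~Geiges~\cite{dige07}, who adapted Milnor's argument as presented
in~\cite{hemp76}. Their proof starts from three results of Colin and from
a lemma, obtained by his method, that compares the effect of cutting
along two isotopic spheres. It continues with an innermost disc argument for
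non-separating spheres, an induction on the number of summands, and a second
innermost disc argument for the irreducible summands.

This note gives a shorter proof of both existence and uniqueness. It uses
neither Colin's results nor the isotopy lemma, and a single innermost disc
argument deals with separating and non-separating spheres alike. The
topological scheme is taken from A.~Hatcher's proof of Milnor's theorem
\cite[Theorem~1.5]{hatc}: after surgering a sphere along a disc one keeps
\emph{both} new spheres, and at the end one counts the summands
$S^2\times S^1$ by homology. Capping off with tight balls is as in
\cite{coli97,dige07}. What we add is the observation that Hatcher's scheme
only ever inserts or deletes a sphere that bounds a ball in a capped-off
piece, and that this ball may itself be regarded as a cap. Thus one
never has to follow the contact structure along an isotopy of spheres.

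\section{Results of Giroux and Eliashberg}
Here we state the facts that will be quoted. From topology we
use Kneser's existence theorem, Alexander's theorem that $\R^3$ and $S^3$ are
irreducible, and the fact that a prime manifold is either irreducible or
diffeomorphic to $S^2\times S^1$; for these see \cite[Section~1.1]{hatc}.
We also use that diffeomorphisms of $S^2$ extend over the ball~\cite{smal59}.

Contact structures are positive and cooriented, and they are omitted from
the notation. Characteristic foliations are oriented. A closed oriented
surface $F$ in a contact manifold with contact form $\alpha$ is {\bf convex}
if some contact vector field $Z$ is positively transverse to it. The
{\bf dividing set} $\{\alpha(Z)=0\}\subset F$ is then a union of circles
separating the regions $F_\pm=\{\pm\alpha(Z)>0\}$. Recall that contact vector
fields can be extended and cut off by means of their
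Hamiltonians~$\alpha(Z)$.

\begin{thm}[Giroux {\cite{giro91}}, cf.\
{\cite[Sections 2.5 and 4.8]{geig08}}]
\label{thm:giroux}\leavevmode
\begin{itemize}
\item[(a)] The characteristic foliation of a closed surface determines the
germ of the contact structure along it. Hence contact manifolds can be glued
along a diffeomorphism of boundary components that matches the
characteristic foliations, and the result is well defined up to
contactomorphism.
\item[(b)] A closed oriented surface can be made convex by a
$C^\infty$-small perturbation.
\item[(c)] The dividing set of a convex sphere in a tight contact manifold
is a single circle.
\item[(d)] Let $F,F'$ be convex surfaces in two contact manifolds, and let $Z$
be the contact vector field chosen for $F$. An orientation-preserving
diffeomorphism $F'\to F$ that takes $F'_\pm$ to $F_\pm$ is isotopic, through
embeddings transverse to~$Z$, to an embedding that takes the characteristic
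foliation of $F'$ to that of its image.\qed
\end{itemize}
\end{thm}

\begin{thm}[Eliashberg {\cite{elia92}}, cf.\ {\cite[Section 4.10]{geig08}}]
\label{thm:elia}\leavevmode
\begin{itemize}
\item[(a)] A tight contact structure on the $3$-ball is determined, up to
isotopy rel boundary, by the characteristic foliation of the boundary.
\item[(b)] All tight contact structures on $S^2\times S^1$ are
contactomorphic.\footnote{This includes the choice of coorientation, since the
rotation $(x,y,z)\mapsto(x,-y,-z)$ of $S^2$ changes the sign of the standard
form $z\,d\theta+x\,dy-y\,dx$.}\qed
\end{itemize}
\end{thm}

Convex surfaces and both parts of Theorem~\ref{thm:elia} are used
in~\cite{dige07} as well.

We take the definition of a {\bf connected sum} $M_0\# M_1$ of tight contact
manifolds from \cite{coli97,dige07}. One removes the interior of a ball $B_i$
from $M_i$, $i=0,1$, and joins the two boundary spheres by a {\bf neck},
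that is, a tight $S^2\times[0,1]$ with matching characteristic foliations.
Longer sums are formed by iteration, with any bracketing, all partial sums
being tight.\footnote{By Colin's work, tightness is automatic and the choices
are immaterial. We need neither fact: uniqueness will be proved for sums
formed with arbitrary choices.}

\section{The unique decomposition theorem}
Here is the result to be proved.

\begin{thm}[Colin, Ding--Geiges]
\label{thm:main}
Let $M$ be a non-trivial tight contact $3$-manifold. There are prime tight
contact $3$-manifolds $P_1,\ldots,P_k$ such that $M$ is contactomorphic to
\[ P_1\#\cdots\# P_k. \]
Any two such decompositions of $M$ have the same summands, up to order and
contactomorphism.
\end{thm}

Let $W$ be a contact $3$-manifold whose boundary is a (possibly empty) union
of spheres. A {\bf capping} of $W$ is a closed contact manifold $\widehat W$
obtained by gluing a tight ball, called a {\bf cap}, to each boundary sphere.
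In part (b) of the next lemma, the familiar contact dilation of $\R^3$
replaces the appeal to Colin's results made in~\cite{dige07}.

\begin{lem}
\label{lem:cap}
{\rm (a)} Any two cappings of $W$ are contactomorphic.

{\rm (b)} If $W$ is tight and $\partial W$ is convex, then $W$ has a
tight capping.
\end{lem}

\begin{proof}
(a) The identity map of a boundary sphere extends to a diffeomorphism between
the two caps attached to it. By Theorem~\ref{thm:elia}(a), it then also
extends to a contactomorphism. Now apply Theorem~\ref{thm:giroux}(a).

(b) It suffices to glue a ball to one boundary sphere $S$ without losing
tightness, since this can be repeated. On $\R^3$ with the contact form
$\alpha=dz+x\,dy-y\,dx$, consider the contact vector field
\[ Z=x\,\partial_x+y\,\partial_y+2z\,\partial_z . \]
It is transverse to the unit sphere, and the dividing set is the equator,
since $\alpha(Z)=2z$. Orient $S$ opposite to $\partial W$. By
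Theorem~\ref{thm:giroux}(c) and~(d), the unit sphere can be moved, through
spheres transverse to $Z$, to a sphere with the same characteristic foliation
as~$S$. This sphere bounds a ball $B\subset\R^3$ around the origin, and $Z$
points outwards along $\partial B$. Glue $B$ to $W$, and extend $Z|_B$ to a
contact vector field on $W\cup B$ supported near~$B$.

Suppose that $W\cup B$ contains an overtwisted disc $\Delta$. Contact
isotopies supported in $\Int B$ act transitively on $\Int B$, so we may assume
that $\Delta$ misses the origin. Inside $B$, the flow of $Z$ is
$(e^tx,e^ty,e^{2t}z)$, and an orbit that has left $B$ cannot return. Since
$\Delta$ is compact, the flow carries it into $\Int W$ in finite time. This
contradicts the tightness of~$W$.
\end{proof}

Now let $M$ be a tight contact $3$-manifold. A {\bf system} in $M$ is a union
$\Sigma$ of finitely many disjoint convex spheres, possibly none. Cutting $M$
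open along $\Sigma$ produces compact connected manifolds, the {\bf pieces}
of~$\Sigma$. (The two sides of a sphere may belong to the same piece.) By
Lemma~\ref{lem:cap}, each piece has a well-defined capping, which is tight.

The {\bf list} $L(\Sigma)$ is the unordered family of the contactomorphism
types of the non-trivial cappings, counted with multiplicity. We call $\Sigma$
{\bf complete} if all members of its list are irreducible. By Alexander's
theorem, the capping of every piece is then irreducible. Completeness depends
only on the diffeomorphism types of the pieces.

\begin{lem}
\label{lem:ball}
Let $S$ be a convex sphere in the interior of a piece $W$ of a
system~$\Sigma$. If $S$ bounds a ball $B$ in $\widehat W$, then
$L(\Sigma\cup S)=L(\Sigma)$.
\end{lem}

\begin{proof}
Each cap of $W$ lies either inside or outside $B$. The sphere $S$ cuts $W$
into $X=W\setminus\Int B$ and $Y=W\cap B$, and it leaves the other pieces
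alone. The capping of $Y$ is diffeomorphic to $S^3$, so it does not enter the
list. The tight manifold $\widehat W$ is a capping of $X$, the caps being $B$
and the old caps outside~$B$. By Lemma~\ref{lem:cap}(a), $X$ and $W$ make the
same contribution to the list.
\end{proof}

If $\Sigma$ is complete, every convex sphere disjoint from $\Sigma$ satisfies
the hypothesis of this lemma, and the enlarged system is again complete.
Adding one sphere at a time, we obtain:
\begin{equation}
\tag{$*$}\label{eq:add}
\text{A system containing a complete system $\Sigma$ has the same list
as $\Sigma$.}
\end{equation}

\begin{lem}
\label{lem:surgery}
Let $\Sigma$ be a complete system and $T$ a finite union of disjoint spheres
in~$M$. Then there is a system disjoint from $T$ with the same list
as~$\Sigma$. In particular, all complete systems in $M$ have the same list.
\end{lem}

\begin{proof}
Move $\Sigma$ by the flow of a contact vector field on $M$ transverse
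to~$\Sigma$. This preserves the list, and by Sard's theorem it makes $\Sigma$
transverse to $T$ for almost all small times. By induction, it is enough to
show that a non-empty transverse intersection $\Sigma\cap T$ can be replaced
by one with fewer circles, without changing the list.

A circle of $\Sigma\cap T$ that is innermost on $T$ bounds a disc $D\subset T$
whose interior misses~$\Sigma$. Let $S$ be the sphere of $\Sigma$ containing
$\partial D$. Take a thin collar of $S$ on the side where $D$ leaves $S$, add
a thin neighbourhood of $D$ as a $2$-handle, and round the corners. The result
$Y$ is a $3$-sphere with three open balls removed. It meets $\Sigma$ only in
its boundary sphere~$S$. The other two boundary spheres $S',S''$ meet $T$
transversely, and $(S'\cup S'')\cap T$ consists of one parallel copy of each
circle of $S\cap T$ other than~$\partial D$. All this remains true after a
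small perturbation that makes $S'$ and $S''$ convex. So the system
\[ \Sigma'=(\Sigma\setminus S)\cup S'\cup S'' \]
meets $T$ in one circle fewer than $\Sigma$ does.

In the capping of the piece of $\Sigma'$ that contains $S$, the sphere $S$
bounds a ball, namely $Y$ with its caps along $S'$ and~$S''$. Therefore
\[ L(\Sigma')=L(\Sigma'\cup S)=L(\Sigma), \]
where the first equality is Lemma~\ref{lem:ball} and the second
is~\eqref{eq:add}. This completes the induction.

For the last assertion, let $T$ be a complete system as well. By what we have
just shown, we may assume that $\Sigma\cap T=\emptyset$. Then \eqref{eq:add}
gives $L(\Sigma)=L(\Sigma\cup T)=L(T)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) \emph{Existence.} By Kneser's theorem, the smooth manifold $M$ is a sum
of $k$ prime manifolds for some~$k$. If $k=1$ we are done. Otherwise choose
a sphere that splits off one summand, and a neighbourhood $S^2\times[0,1]$ of
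it with convex boundary. Let $X_0,X_1$ be the closures of the two
complementary components. Then $M$ is a connected sum of the tight manifolds
$\widehat X_0$ and $\widehat X_1$, with neck $S^2\times[0,1]$. One of them is
prime and the other is smoothly a sum of $k-1$ primes, so induction on $k$
applies.

\vspace{1mm}

(ii) \emph{Uniqueness.} We claim that if $M=P_1\#\cdots\# P_k$ is any
decomposition into prime tight contact manifolds, then $M$ contains a system
whose list consists of exactly those $P_j$ that are irreducible. Such a system
is complete.

For $k=1$, take the empty system if $P_1$ is irreducible, and a convex
perturbation of $S^2\times\{*\}$ if $P_1$ is $S^2\times S^1$.

For $k>1$, write $M=M_0\# M_1$, where $M_0,M_1$ are shorter sums, and let
$B_i\subset M_i$ be the balls that are removed. By induction, $M_i$ contains a
system $\Sigma_i$ as in the claim. Move $\Sigma_i$ off $B_i$ by a smooth
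ambient isotopy and make it convex again. It is still complete, so by
Lemma~\ref{lem:surgery} it has the same list as before. Let $S$ be a convex
perturbation of the middle sphere of the neck. The pieces of
$\Sigma_0\cup S\cup\Sigma_1$ in $M$ are those of $\Sigma_0$ and $\Sigma_1$,
except that the piece $W_i$ containing $B_i$ turns into a piece $W_i'$ in which
half of the neck replaces~$B_i$. The tight manifolds $\widehat{W_i}$ and
$\widehat{W_i'}$ are both cappings of $W_i\setminus\Int B_i$, so they are
contactomorphic. Hence the list of $\Sigma_0\cup S\cup\Sigma_1$ is
$L(\Sigma_0)$ together with $L(\Sigma_1)$, which proves the claim.

By the claim and Lemma~\ref{lem:surgery}, the contact manifold $M$ determines
the irreducible $P_j$ up to order and contactomorphism. The remaining summands
are diffeomorphic to $S^2\times S^1$. Their number is
\[ b_1(M)-\sum_{P_j\ \text{irreducible}} b_1(P_j), \]
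so it is determined by $M$ too. By Theorem~\ref{thm:elia}(b), there is only one
possibility for their contactomorphism type.
\end{proof}

\begin{rem}
The same argument proves the gluing theorem of Colin~\cite{coli97} and
S.~Makar-Limanov (see~\cite{hond02}): \emph{if $S_0$ is a convex sphere in a
contact $3$-manifold $M$ and $M\setminus S_0$ is tight, then $M$ is tight.}

Consider only those systems in $M$ whose pieces have tight interior. This
class is closed under adding spheres. It is also closed under deleting a
sphere $S$ that lies between distinct pieces $X$ and $Y$ with $\widehat Y$
diffeomorphic to~$S^3$. Indeed, attach the caps of $X$ and $Y$ to the boundary
of $X\cup_S Y$. This turns $Y$ into a ball in $\widehat Y$, so the result is a
capping of~$X$, and it is tight by Lemma~\ref{lem:cap}. The proof of
Lemma~\ref{lem:surgery} deletes only spheres of this kind, so it applies within
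the class.

By Kneser's theorem, $S_0$ can be enlarged to a complete system. Given any ball
$B\subset M$, Lemma~\ref{lem:surgery} then yields a system of our class that
is disjoint from $\partial B$. Its spheres inside $B$ bound balls there and
can be deleted, innermost first. After that, $B$ lies in the interior of a
piece, so $B$ is tight. Since an overtwisted disc would have a ball as a
neighbourhood, $M$ is tight.
\end{rem}

\end{document}
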